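# Beyond $F_{3,3}$: stability and exact Turán numbers for infinite families of hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keevash and Mubayi proved that the balanced complete bipartite 3-graph $B_n$ is extremal for $F_{3,3}$. Fang recently extended this to the seven-vertex 3-graph $F^-_{4,3}$. We prove a stability theorem for $F^-_{4,3}$ and deduce that, for large $n$, $B_n$ remains the unique extremal 3-graph when the three outer vertices of $F^-_{4,3}$ are blown up arbitrarily. We also extend the Keevash–Mubayi theorem, for large $n$, to every uniformity $r$ and every number of parts $k$. We give an explicit class of $r$-graphs, containing $F_{3,3}$, each of which has a balanced complete $k$-chromatic $r$-graph as its unique extremal hypergraph.

## 1. Introduction

Write $\mathrm{ex}(n,F)$ for the Turán number of an $r$-graph $F$, and $\pi(F)$ for its Turán density. An $r$-graph is *$k$-colourable* if its vertices can be $k$-coloured with no monochromatic edge.

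Split $n$ vertices into $k$ parts as equally as possible. Let $T^r_k(n)$ consist of all $r$-sets not contained in a part, and let $t^r_k(n)$ be its number of edges. Put $B_n=T^3_2(n)$ and
$$b(n)=t^3_2(n)=\frac{n-2}{2}\left\lfloor \frac{n^2}{4}\right\rfloor .$$

The 3-graph $F_{p,3}$ has a *core* of $p$ vertices and three *outer* vertices $x,y,z$. Its edges are all triples in the core and all triples with one core vertex and two outer vertices. Let $F^-=F^-_{4,3}$ be $F_{4,3}$, with core $abcd$, minus the edge $dxy$. It contains $F_{3,3}$ on $abcxyz$, so it is not 2-colourable.

### Previous results

- Mubayi and Rödl [12] proved $\pi(F_{3,3})=\pi(F^-)=3/4$, using the link multigraph method of de Caen and Füredi [4]. Baber and Talbot [1] obtained the same density for a six-vertex supergraph of $F_{3,3}$.
- Keevash and Mubayi [10] proved $\mathrm{ex}(n,F_{3,3})=b(n)$ for $n\ge6$. Goldwasser and Hansen [8] proved this independently and showed that $B_n$ is the only extremal 3-graph.
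- The strongest exact extension I know of is due to Fang [7]: $\mathrm{ex}(n,F^-)=b(n)$ for $n\ge 8$, and $B_n$ is the only extremal 3-graph.

### New results

Let $F^-_t$ be obtained from $F^-$ by replacing each of $x,y,z$ by $t$ clones. It has $3t+4$ vertices and $11t^2+4$ edges, and
$$F_{3,3}\subsetneq F^-=F_1^-\subsetneq F_2^-\subsetneq\cdots .$$

**Theorem 1.** For every $t\ge1$ and all sufficiently large $n$, $\mathrm{ex}(n,F^-_t)=b(n)$, and $B_n$ is the unique extremal 3-graph.

The same conclusion follows for every non-2-colourable subgraph of $F_t^-$. For $t\ge2$, the theorem fails if any core vertex is also cloned (Proposition 7). The main ingredient is the following.

**Theorem 2.** Let $F$ be any blow-up of $F^-$. For every $\varepsilon>0$ there is $\delta>0$ such that, for large $n$, every $F$-free 3-graph with $n$ vertices and at least $(3/4-\delta)\binom n3$ edges differs from a copy of $B_n$ in at most $\varepsilon n^3$ triples.

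Keevash and Mubayi raised the stability question for $F_{3,3}$; see [2] for that 3-graph in the $\ell_2$-norm. They noted that the variety of extremal link multigraphs obstructs their method. We extract one linear identity shared by all these multigraphs and combine it with positive semidefiniteness of the codegree matrix.

For the general result, fix $r\ge3$ and $k\ge 1$. Let $L_1$ be a single $(r-1)$-edge. For $2\le j\le k$, let $L_j$ be any $(r-1)$-graph that is not $j$-colourable and has $\pi(L_j)=1-j^{2-r}$. For $r=3$, this means any graph of chromatic number $j+1$.

**Definition.** A *tower of height $k$* is built as follows. Start with a vertex $o$ and $\mathcal S_0=\{\{o\}\}$. At stage $j=1,\dots,k$, take a new copy $L_S$ of $L_j$ for each $S\in\mathcal S_{j-1}$. Add all edges $\{s\}\cup f$ with $s\in S$ and $f\in E(L_S)$, and put
$$\mathcal S_j=\{S\cup\{v\}:S\in\mathcal S_{j-1},\ v\in V(L_S)\}.$$
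When $r=3$ we also allow the two copies of $L_2$ at stage 2 to be identified. Such a tower is called *merged*.

The merged tower of height 2 with $L_2=K_3$ is exactly $F_{3,3}$.

**Theorem 3.** Let $F$ be an $r$-uniform tower of height $k\ge2$. For all sufficiently large $n$,
$$\mathrm{ex}(n,F)=t^r_k(n),$$
and $T^r_k(n)$ is the unique extremal $r$-graph. Moreover, there is $\delta>0$ such that, for large $n$, every $F$-free $r$-graph on $n$ vertices with minimum degree at least $(1-k^{1-r}-\delta)\binom{n-1}{r-1}$ is $k$-colourable.

By Theorem 3, an $(r-1)$-uniform tower of height $j$ can serve as $L_j$. So explicit towers exist for all $r$ and $k$. For example, $L_2=K_3$ and $L_3=K_4$ give a merged tower on 30 vertices with extremal 3-graph $T_3^3(n)$. Taking $L_2=F_{3,3}$ gives a 4-graph on 22 vertices with extremal 4-graph $T^4_2(n)$.

Attaching graphs in common links follows the idea of Zhou's $t$-triples [15]. Related inductive constructions of non-$k$-colourable hypergraphs are used for codegree problems in [3]. Single $r$-graphs with Turán densities of a similar form appear in [14], and [11] solves exactly a related local problem in which a whole family is forbidden. What I claim as new in Theorem 3 is the exact value, uniqueness and minimum-degree stability for a single forbidden hypergraph, rather than the density.

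Unlike the results of [7, 8, 10], our theorems require $n$ to be large, and we give no explicit threshold.

## 2. Preliminaries

Asymptotic notation refers to sequences of $r$-graphs $G$ on vertex sets $V$ with $n=|V|\to\infty$. Let $\mu$ be the uniform probability measure on any power of $V$. For $v\in V$, let $H_v\subseteq V^{r-1}$ be the set of tuples that do **not** form an edge with $v$. Write $X\approx Y$ if $\mu(X\triangle Y)=o(1)$. The *common link* of $S\subseteq V$ consists of the $(r-1)$-sets that form an edge with every vertex of $S$.

We use the following standard results.

- **Goodman's bound.** A graph with ordered edge density $p$ has ordered triangle density at least $p(2p-1)$.
- **Erdős's theorem** [6]. For fixed $j,t$ and $c>0$, and large $n$, every subset of $V^j$ of measure at least $c$ contains a product of $j$ disjoint $t$-sets. In particular, a hypergraph avoiding a fixed blow-up of $F$ has $o(n^{|V(F)|})$ copies of $F$.
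- **The removal lemma** [9, 13]. An $r$-graph with $o(n^{|V(F)|})$ copies of $F$ can be made $F$-free by deleting $o(n^r)$ edges.

We also need two standard deletion arguments.

**(D1)** *If $G$ is $F$-free with density $\pi(F)-o(1)$, then all but $o(n)$ vertices satisfy $\mu(H_v)\le1-\pi(F)+o(1)$.*

Otherwise, along a subsequence, $\gamma n$ vertices have $\mu(H_v)\ge 1-\pi(F)+\gamma$ for a fixed $\gamma>0$. Deleting $\gamma' n$ of them, with $\gamma'$ small in terms of $\gamma$, raises the density above $\pi(F)$ by a constant. This is impossible.

**(D2)** *Write $\tau(n)=t^r_k(n)$. Suppose that, for large $n$, every $F$-free $r$-graph with $n$ vertices, at least $\tau(n)$ edges and minimum degree at least $\tau(n)-\tau(n-1)$ is isomorphic to $T^r_k(n)$. Then the same holds for large $n$ without the degree condition.*

To see this, repeatedly delete a vertex violating the degree condition for the current order $m$. Each deletion increases $e(G)-\tau(m)$ by at least one. So the process ends with $\binom mr\ge n-m$, and $m$ is large. The final graph has at least $\tau(m)+n-m$ edges and is isomorphic to $T^r_k(m)$. Hence $m=n$.

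The degree condition in (D2) implies $\max_v\mu(H_v)\le k^{1-r}+o(1)$.

## 3. Proof of Theorem 2

Suppose the theorem fails. By Erdős's theorem and the removal lemma, there are $\varepsilon>0$ and $F^-$-free 3-graphs $G_i$, of orders $n_i\to\infty$ and densities tending to $3/4$, each differing from every copy of $B_{n_i}$ in at least $\varepsilon n_i^3$ triples.

Take their ultraproduct along a non-principal ultrafilter. In this section $V$ is its vertex set, and $\mu$ is the Loeb measure on each $V^j$. Fubini's theorem holds for these measures, and every measurable set agrees with an internal set up to a null set (see [5]). The ultraproduct is $F^-$-free.

Let $h:V^3\to\{0,1\}$ be the indicator of non-edges, so that $\int h=1/4$. It suffices to prove:

$(\ast)$ *There is a partition $V=A\cup B$ with $\mu(A)=1/2$ such that $h$ is almost everywhere the indicator of $A^3\cup B^3$.*

Indeed, replacing $A$ by an internal set then contradicts the choice of the $G_i$.

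### 3.1. The codegree kernel

Put $m(x,y)=\int h(x,y,z)\,dz$. Every pair of vertices of $F^-$ lies in an edge, so every blow-up of $G_i$ is $F^-$-free. Since $\pi(F^-)=3/4$ by [12],
$$\int h(x,y,z)\varphi(x)\varphi(y)\varphi(z)\ \ge\ \frac14\Big(\int\varphi\Big)^3$$
for all nonnegative integer-valued step functions $\varphi$ with internal steps. By scaling and approximation, this holds for all bounded measurable $\varphi\ge0$.

Take $\varphi=1+\lambda g$, where $g$ is bounded with mean zero, and let $\lambda\to0$ from either side. The linear term shows that
$$\int m(x,y)\,dy=\tfrac14\quad\text{for almost every }x. \tag{1}$$
Call such vertices $x$ *regular*. The quadratic term gives
$$\iint\big(m(x,y)-\tfrac14\big)g(x)g(y)\ge0. \tag{2}$$
By (1), inequality (2) extends to all bounded measurable $g$.

A *tetrahedron* is a set of four regular vertices all of whose triples are edges.

**Lemma 4.** Let $S$ be a tetrahedron and $w(x,y)=\sum_{a\in S}h(a,x,y)$. Then $w\le2$ almost everywhere, and $\sum_{a\in S}m(a,x)=1$ for almost every $x$.

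*Proof.* We have $\int w=1$. Since there is no $F^-$,
$$w(x,y)+w(x,z)+w(y,z)\ge2$$
for all distinct $x,y,z\notin S$. Put
$$Z=\{(x,y):w(x,y)=0\},\quad \zeta(x)=\mu\{y:w(x,y)=0\},\quad p(x)=\mu\{y:w(x,y)\ge2\}.$$
For almost every $(x,y)\in Z$, both $\zeta(x)$ and $\zeta(y)$ are positive, and the inequality above gives $p(x)\ge\zeta(y)$. Hence
$$\int p\ \ge\ \iint_Z\frac{p(x)}{\zeta(x)}\ \ge\ \iint_Z\frac{\zeta(y)}{\zeta(x)}
=\frac12\iint_Z\Big(\frac{\zeta(y)}{\zeta(x)}+\frac{\zeta(x)}{\zeta(y)}\Big)\ \ge\ \int\zeta .$$
On the other hand, $0=\int(w-1)\ge\int p-\int\zeta$, with equality only if $w\le 2$ almost everywhere.

So equality holds throughout. Thus $w\le2$ almost everywhere, $p=0$ almost everywhere on $\{\zeta=0\}$, and $p(x)=\zeta(y)=\zeta(x)$ for almost every $(x,y)\in Z$. Therefore $\int w(x,y)\,dy=1+p(x)-\zeta(x)=1$ for almost every $x$. ∎

### 3.2. Classes as vectors

Call $a$ and $a'$ *equivalent* if $m(a,\cdot)=m(a',\cdot)$ almost everywhere. Each equivalence class is measurable, by Fubini's theorem. Let $V_0$ be the complement of the union of the countably many classes of positive measure.

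We claim that $V_0$ is null. By Lemma 4, all vertices completing a given triple to a tetrahedron are equivalent. So the tetrahedra with a vertex in $V_0$ form a null subset of $V^4$. On the other hand, the link of a regular vertex has triangle density at least $3/8$ by Goodman's bound, while non-edges have density $1/4$. So every regular vertex forms a tetrahedron with a set of triples of measure at least $1/8$. This proves the claim.

From now on, *class* means a class of positive measure, and $\mu_\alpha$ is the measure of the class $\alpha$. On a product $\alpha\times\beta$ of classes, $m$ is almost everywhere a function of the first variable alone, and also of the second alone. So it is almost everywhere a constant $m_{\alpha\beta}$.

By (2), the matrix $(m_{\alpha\beta}-1/4)$ is the Gram matrix of vectors in a real Hilbert space. Distinct classes have distinct rows, and hence distinct vectors. We identify each class with its vector. Then, using (1),
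$$m_{\alpha\beta}=\tfrac14+\langle\alpha,\beta\rangle,\qquad \sum_\alpha\mu_\alpha\alpha=0. \tag{3}$$

Call a triple of classes *present* if its product contains a positive measure of edges. Call a quadruple of classes *complete* if its product contains a positive measure of tetrahedra. Repeated classes are allowed. By the count above, every class occurs in a complete quadruple. Put
$$s(\alpha,\beta,\gamma)=1-m_{\alpha\beta}-m_{\alpha\gamma}-m_{\beta\gamma}
=\tfrac14-\langle\alpha,\beta\rangle-\langle\alpha,\gamma\rangle-\langle\beta,\gamma\rangle .$$
We have three rules.

- **(R1)** The vectors in a complete quadruple sum to zero.
- **(R2)** If $m_{\alpha\beta}<\mu_\gamma$, then $(\alpha,\beta,\gamma)$ is present.
- **(R3)** If $(\alpha,\beta,\gamma)$ is present and $s(\alpha,\beta,\gamma)>0$, then $\delta=-\alpha-\beta-\gamma$ is a class, $(\alpha,\beta,\gamma,\delta)$ is complete, and $\mu_\delta\ge s(\alpha,\beta,\gamma)$.

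For (R1), Lemma 4 shows that the sum is orthogonal to every class, and hence to itself. Rule (R2) follows from the definition of $m$. For (R3), the union bound shows that almost every edge in $\alpha\times\beta\times\gamma$ extends to a tetrahedron through a set of vertices of measure at least $s(\alpha,\beta,\gamma)$. Now apply (R1).

In particular, $\mu_\delta\ge s(\alpha,\beta,\gamma)$ for every complete quadruple $(\alpha,\beta,\gamma,\delta)$.

### 3.3. The complete quadruples

**Step 1: no complete quadruple has four distinct classes.** Summing the four bounds on their measures and using (R1) would give
$$1\ge1+\|\alpha\|^2+\|\beta\|^2+\|\gamma\|^2+\|\delta\|^2>1.$$

**Step 2: no complete quadruple has exactly three distinct classes.** Suppose $(\alpha,\alpha,\beta,\gamma)$ is one. Write $\beta=-\alpha+\psi$ and $\gamma=-\alpha-\psi$. Put $N=\|\alpha\|^2$ and $P=\|\psi\|^2>0$. Then
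$$\mu_\alpha\ge s(\alpha,\beta,\gamma)=\tfrac14+N+P,\qquad
\mu_\beta+\mu_\gamma\ge s(\alpha,\alpha,\gamma)+s(\alpha,\alpha,\beta)=\tfrac12+2N .$$
So the total measure $R$ of all other classes satisfies
$$0\le R\le\tfrac14-3N-P<s(\alpha,\alpha,\alpha).$$
Since $m_{\alpha\alpha}=1/4+N<\mu_\alpha$, the triple $(\alpha,\alpha,\alpha)$ is present. By (R3), $-3\alpha$ is a class of measure greater than $R$, so it is one of $\alpha,\beta,\gamma$. If it were $\beta$ or $\gamma$, the other of these would equal $\alpha$. Hence $\alpha=0$. Thus in every complete quadruple with exactly three distinct classes, the repeated class is $0$.

Now $\mu_0\ge1/4+P$ and $\mu_{\pm\psi}\ge s(0,0,\mp\psi)=1/4$. Since $m_{\psi,-\psi}=1/4-P<\mu_\psi$, the triple $(\psi,\psi,-\psi)$ is present, with $s=1/4+P$. So $(\psi,\psi,-\psi,-\psi)$ is complete and $\mu_{\pm\psi}\ge1/4+P$. In particular, $P\le1/12$.

Finally, $m_{\psi0}=1/4<\mu_\psi$, so $(\psi,\psi,0)$ is present, with $s=1/4-P>0$. Therefore $(\psi,\psi,0,-2\psi)$ is complete. Its repeated class is nonzero, a contradiction.

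By Steps 1 and 2 and (R1), every complete quadruple has the form $(\alpha,\alpha,-\alpha,-\alpha)$ or $(\alpha,\alpha,\alpha,-3\alpha)$.

**Step 3: if $(\alpha,\alpha,-\alpha,-\alpha)$ is complete and $\alpha\ne0$, then $(\ast)$ holds.** We have $\mu_{\pm\alpha}\ge1/4+\|\alpha\|^2$. Suppose there is another class $\delta$. By symmetry, assume $\langle\alpha,\delta\rangle\le0$. Then $m_{\alpha\delta}<\mu_{-\alpha}$, so $(\alpha,-\alpha,\delta)$ is present, with $s=1/4+\|\alpha\|^2>0$. By (R3), this contradicts Steps 1 and 2.

So there are just two classes $A$ and $B$, each of measure $1/2$ by (3). Let $h_j$ be the mean of $h$ on $A^j\times B^{3-j}$. By (R1), almost every quadruple in $A^3\times B$ or $A\times B^3$ contains a non-edge. Hence
$$h_3+3h_2\ge1,\qquad h_0+3h_1\ge1.$$
The left sides sum to $8\int h=2$, so both inequalities are equalities. Thus almost every $(a,b,c,d)\in A^3\times B$ contains exactly one non-edge. Averaging over this set and using Cauchy–Schwarz gives
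$$h_2^2\le\mathbb E\,[h(a,b,d)h(a,c,d)]=0.$$
So $h_2=0$ and $h_3=1$. Similarly $h_1=0$ and $h_0=1$, which is $(\ast)$.

We may now assume that no quadruple as in Step 3 exists, and derive a contradiction.

**Step 4: no quadruple $(\alpha,\alpha,\alpha,\beta)$ with $\beta=-3\alpha\ne0$ is complete.** Suppose one is, and put $N=\|\alpha\|^2$. Then
$$\mu_\alpha\ge s(\alpha,\alpha,\beta)=\tfrac14+5N,\qquad m_{\alpha\beta}=\tfrac14-3N\ge0.$$
Suppose there is another class $\delta$.

- If $\langle\alpha,\delta\rangle\ge0$, then $m_{\beta\delta}\le1/4<\mu_\alpha$. So $(\alpha,\beta,\delta)$ is present, with $s=1/4+3N+2\langle\alpha,\delta\rangle>0$. This contradicts Steps 1 and 2.
- If $\langle\alpha,\delta\rangle<0$, then $m_{\alpha\delta}<\mu_\alpha$. So $(\alpha,\alpha,\delta)$ is present, with $s>1/4-N>0$. The complete quadruple $(\alpha,\alpha,\delta,-2\alpha-\delta)$ has only two classes. Hence either $\delta=\beta$, or the quadruple is as in Step 3. Both are excluded.

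So $\alpha$ and $\beta$ are the only classes, and (3) gives $\mu_\beta=1/4>m_{\alpha\beta}$. Thus $(\alpha,\beta,\beta)$ is present, with $s=1/4-3N=m_{\alpha\beta}$. If $m_{\alpha\beta}>0$, then $5\alpha$ is a class by (R3), which is false. If $m_{\alpha\beta}=0$, then almost every triple meeting both classes is an edge. So $(\alpha,\alpha,\beta,\beta)$ is complete, contrary to (R1).

**Step 5: the remaining case.** Only $(0,0,0,0)$ is complete. So $0$ is the only class, and $m=1/4$ almost everywhere. Almost every edge $abc$ then extends to a tetrahedron. The bound $w\le2$ in Lemma 4 gives
$$(1-h(a,b,c))\,h(a,x,y)\,h(b,x,y)\,h(c,x,y)=0\quad\text{almost everywhere on }V^5. \tag{4}$$

Call $X\subseteq V$ a *block* if $\mu(X)=1/4$ and $h=1$ almost everywhere on $X^3$. We identify sets that differ by a null set. By (4), the set $M(x,y)=\{z:h(x,y,z)=1\}$ is a block for almost every $(x,y)$.

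If $X$ is a block, then $M(x,y)=X$ for almost every $(x,y)\in X^2$, because $m=1/4$. Hence distinct blocks are disjoint. By (1), the blocks cover $V$, so there are exactly four of them, $X_1,\dots,X_4$.

Almost surely, $h(x,y,z)$ is unchanged when $z$ is resampled within its block. By symmetry the same holds for $x$ and $y$, so $h$ is almost everywhere constant on each product of three blocks. For $i\ne j$, it vanishes on $X_i\times X_i\times X_j$. Since $m=1/4$, the triples of distinct indices on which $h=1$ cover each pair in $\{1,2,3,4\}$ exactly once. This requires two triples, but any two triples in a four-element set share a pair.

This contradiction proves $(\ast)$, and hence Theorem 2. ∎

## 4. Proof of Theorem 1

Let $G$ be $F_t^-$-free with $\max_v\mu(H_v)\le1/4+o(1)$. For a copy $S$ of $K_4^3$, let $w_S(xy)$ be the number of $s\in S$ such that $sxy$ is not an edge. Call a triple $xyz$ outside $S$ *light* if
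$$w_S(xy)+w_S(xz)+w_S(yz)\le1.$$

**Lemma 5.** Every copy $S$ of $K_4^3$ has $o(n^3)$ light triples.

*Proof.* Otherwise, for some $d\in S$, a positive proportion of ordered triples $(x,y,z)$ have all twelve triples $sxy,sxz,syz$ with $s\in S$ as edges, except possibly $dxy$. Erdős's theorem then gives a copy of $F_t^-$. ∎

**Lemma 6.** There is a partition $V=A\cup B$ with $|A|=n/2+o(n)$ such that, uniformly, $H_v\approx A^2$ for every $v\in A$ and $H_v\approx B^2$ for every $v\in B$.

*Proof.* Theorem 2 gives a partition in which all but $o(n)$ vertices have this property. Call these vertices *typical*.

Let $v$ be any vertex. Its link has at least $(3/8-o(1))n^3$ ordered triangles. At most $(1/4+o(1))n^3$ of them lie inside a part. Only $o(n^3)$ of the rest are non-edges of $G$ or contain an atypical vertex. So, possibly after exchanging $A$ and $B$, there is a copy $S=\{v,a,a',b\}$ of $K_4^3$ with typical $a,a'\in A$ and typical $b\in B$.

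Let $h_v$ be the indicator of $H_v$. Apart from $o(n^2)$ pairs, $w_S=h_v$ on $A\times B$ and $w_S=1+h_v$ on $B^2$. By Lemma 5,
$$h_v(x,y)+h_v(x,y')+h_v(y,y')\ge1 \tag{5}$$
for all but $o(n^3)$ triples $(x,y,y')\in A\times B^2$.

Let $q_{AA},q_{AB},q_{BB}$ be the means of $h_v$ on $A^2$, $A\times B$ and $B^2$. Then (5) and the bound on $\mu(H_v)$ give
$$2q_{AB}+q_{BB}\ge1-o(1),\qquad q_{AA}+2q_{AB}+q_{BB}\le1+o(1).$$
Hence $q_{AA}=o(1)$, and (5) is an equality for all but $o(n^3)$ triples. By Cauchy–Schwarz,
$$q_{AB}^2\le\mathbb E\,[h_v(x,y)h_v(x,y')]=o(1).$$
Thus $H_v\approx B^2$.

We have shown that every vertex $v$ has $H_v\approx A^2$ or $H_v\approx B^2$. Moving $o(n)$ vertices completes the proof. ∎

Use the partition from Lemma 6. No copy $S$ of $K_4^3$ has three vertices in $A$ and one in $B$. Otherwise, apart from $o(n^2)$ pairs, $w_S$ would be $0$ on $A\times B$ and $1$ on $B^2$, contrary to Lemma 5. The same holds with the parts exchanged.

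By (D2), it suffices to show that $e(G)\ge b(n)$ forces $G\cong B_n$. Put $p=|A|$ and $q=|B|$, and assume $\Delta=p-q\ge0$. Let $m_A$ count the non-edges with exactly two vertices in $A$, and define $m_B$ similarly. Then
$$e(G)=\frac{pq(n-2)}2+\big(e(G[A])-m_A\big)+\big(e(G[B])-m_B\big). \tag{6}$$

For $d\in B$, let $\Gamma_d$ be the graph of pairs in $A$ that do not form an edge with $d$. Choose $\Gamma=\Gamma_d$ with the fewest edges, say $g$ edges. Then $m_A\ge qg$. Every edge of $G[A]$ contains an edge of $\Gamma$, since otherwise it forms a $K_4^3$ with $d$. Hence $e(G[A])\le g(p-2)$.

If $\Delta\le1$, it follows that $e(G[A])\le m_A$, with equality only if both are zero. The same argument applies to $B$ for every $\Delta$, because $q-2<p$. So when $\Delta\le1$, equation (6) forces $G\cong B_n$.

Suppose $\Delta\ge2$. Let $D=2g/p$ be the average degree of $\Gamma$, and let $c_j$ count the triples in $A$ spanning exactly $j$ edges of $\Gamma$. By convexity,
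$$c_2+3c_3=\sum_{u\in A}\binom{d_\Gamma(u)}2\ge\frac{pD(D-1)}2 .$$
Since $c_2+2c_3\ge\frac23(c_2+3c_3)$, we get
$$e(G[A])\le g(p-2)-c_2-2c_3\le g(p-2)-\frac{pD(D-1)}3.$$
Therefore
$$e(G[A])-m_A\le\frac p6\,D\,(3\Delta-4-2D)\le\frac{p(3\Delta-4)^2}{48}\le\frac{3p}{16}(\Delta^2-1).$$
On the other hand,
$$b(n)-\frac{pq(n-2)}2\ge\frac{n-2}{8}(\Delta^2-1).$$
As $p=n/2+o(n)$, we have $3p/16<(n-2)/8$. So (6) gives $e(G)<b(n)$, a contradiction. Since $B_n$ is $F_t^-$-free, Theorem 1 follows. ∎

**Proposition 7.** Let $F$ be a blow-up of $F^-$ in which each outer class has at least two vertices. Then $B_n$ is the unique extremal 3-graph for all large $n$ if and only if all four core classes are singletons.

*Proof.* Sufficiency follows from Theorem 1. For necessity, note that in any 2-colouring of $F$, every transversal of the classes of $a,b,c,x,y,z$ contains a monochromatic edge. So a vertex lying in all monochromatic edges must form a singleton class among $a,b,c$.

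If one of $a,b,c$ is blown up, it follows that $B_n$ plus one edge is $F$-free.

Suppose instead that $d$ is the only core vertex blown up. Let $n$ be odd, let $A$ be the larger part of $B_n$, let $B$ be the smaller, and fix $u,v\in A$. Add all triples $uvw$ with $w\in A$, and delete all but one of those with $w\in B$. The result has $b(n)$ edges. For large $n$ it is not isomorphic to $B_n$, as it has a pair of codegree $n-3$.

In a copy of $F$ in this 3-graph, all edges inside a part contain $uv$. So $u,v$ are two of $a,b,c$. Some two outer vertices from different classes lie in the same part, which forces $a,b,c$ into the other part. Hence $a,b,c\in A$, and every clone of $d$ must lie in $B$. But $uv$ has only one neighbour in $B$, a contradiction. ∎

## 5. Proof of Theorem 3

Let $F$ be a tower of height $k$, and put $\rho=k^{1-r}$.

In every proper colouring of $F$, each $\mathcal S_j$ has a member whose $j+1$ vertices have distinct colours. Indeed, suppose $S\in\mathcal S_{j-1}$ has $j$ distinct colours. If $L_S$ used only these colours, it would have a monochromatic edge, which would form a monochromatic edge of $F$ with some vertex of $S$. So some vertex of $L_S$ has a new colour. Thus $F$ is not $k$-colourable, $T_k^r(n)$ is $F$-free, and $\pi(F)\ge1-\rho$.

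A merged tower of height 2 is contained in some $F_t^-$. Theorems 1 and 2 therefore give its exact Turán number, uniqueness and stability. For the minimum-degree statement, apply Lemma 6. An edge inside one part would have a common link that is almost complete on the other part, and so contains $L_2$. Hence both parts are independent.

Until the end of the section, $k\ge2$, and $k\ge3$ if $F$ is merged.

### 5.1. Greedy embedding

**Lemma 8.** Let $G$ be $F$-free with $\max_u\mu(H_u)\le\rho+o(1)$, and let $U\subseteq V$ have size $n-o(n)$. For every edge $\{v\}\cup f$, there is a $k$-set $S$ with
$$v\in S\subseteq\{v\}\cup f\cup U,\qquad S\cap f\ne\emptyset,$$
whose common link becomes $L_k$-free after deleting $o(n)$ vertices. The sets $H_s$ with $s\in S$ have measure $\rho+o(1)$, and their pairwise intersections have measure $o(1)$. All errors are uniform in $v$ and $f$.

*Proof.* Map $o$ to $v$ and the first stage to $f$. Try to embed the later stages in unused vertices of $U$.

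At a stage $j<k$, each relevant common link has non-edge density at most $j\rho+o(1)$. Since $j\rho<j^{2-r}=1-\pi(L_j)$, it contains $L_j$ on unused vertices of $U$. At a merged second stage the corresponding inequality is $3/k^2<1/2$, which holds for $k\ge3$.

So the embedding must fail at stage $k$, for the image $S$ of some member of $\mathcal S_{k-1}$. This proves the first assertion. It follows that
$$\mu\Big(\bigcup_{s\in S}H_s\Big)\ge1-\pi(L_k)-o(1)=k\rho-o(1).$$
Each $H_s$ has measure at most $\rho+o(1)$, which gives the remaining assertions. ∎

If $\pi(F)>1-\rho$, then (D1) would give a sequence of $F$-free graphs with $\max_u\mu(H_u)\le\rho-\gamma$ for a fixed $\gamma>0$. This contradicts Lemma 8. Hence $\pi(F)=1-\rho$.

### 5.2. Stability

**Lemma 9.** Every $F$-free $G$ of density $1-\rho-o(1)$ differs from a copy of $T^r_k(n)$ in $o(n^r)$ edges.

*Proof.* We use induction on $k$. The statement is trivial for height 1, where $F$ is an edge, and it was noted above for merged towers of height 2. Let $F'$ be the tower formed by the first $k-1$ stages of $F$. Then $\pi(F')=1-(k-1)^{1-r}$. By (D1), we may assume $\max_u\mu(H_u)\le\rho+o(1)$.

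Apply Lemma 8 with $U=V$, and choose $\eta=o(1)$ strictly larger than its bound on pairwise intersections. Say that distinct vertices $u,v$ *overlap* if $\mu(H_u\cap H_v)\ge\eta$. Let $X(v)$ be the set of vertices overlapping $v$. By Lemma 8, there is no edge $\{v\}\cup f$ with $f\subseteq X(v)$. Hence
$$X(v)^{r-1}\subseteq H_v,\qquad \mu(X(v))\le1/k+o(1). \tag{7}$$

*Claim.* For fixed $\ell$ and large $n$, every $\ell$-set $W\subseteq V$ has a partition $M\cup N$ such that the vertices of $M$ overlap pairwise and $G[N]$ is $F'$-free.

We use Ramsey's theorem on links, as in the concluding remarks of [10]. Choose $R$ so that every $2^\ell$-colouring of the $(r-1)$-subsets of an $R$-set has a monochromatic set of size $|V(F)|$. Since $\eta=o(1)$, a random $R$-set $Y\subseteq V\setminus W$ has the following property with probability $1-o(1)$: no $(r-1)$-subset of $Y$ lies in $H_u\cap H_v$ for distinct non-overlapping $u,v\in W$. Fix such a $Y$.

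Colour each $(r-1)$-subset $f$ of $Y$ by the set $\{u\in W:f\in H_u\}$. Take a monochromatic set $Y'$ of size $|V(F)|$, with colour $M$, and put $N=W\setminus M$. The vertices of $M$ overlap pairwise, by the choice of $Y$. Every vertex of $N$ forms an edge with every $(r-1)$-subset of $Y'$. So a copy of $F'$ in $N$ would extend to $F$, with the last stage placed in $Y'$. This proves the claim.

Let $g(v)$ be the measure in $V^r$ of the set of tuples in $X(v)^r$ that are not edges. We show that
$$\max_v g(v)\ge k^{-r}-o(1). \tag{8}$$
Fix a small $\gamma>0$, take $\ell$ large, and then let $n\to\infty$. Sample $\ell$ vertices independently. Apply the bounded differences inequality conditionally on each sampled vertex, and take a union bound. This gives an $\ell$-set $W$ such that, for every $v\in W$:

- $|H_v\cap W^{r-1}|\le(\rho+\gamma)\ell^{r-1}$;
- at most $(g(v)+\gamma)\ell^r$ tuples in $(X(v)\cap W)^r$ are non-edges.

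Partition $W=M\cup N$ as in the claim, and write $|N|=x\ell$. If $x\ge1/3$, then $N$ is large and $F'$-free, so some $v\in N$ has
$$|H_v\cap N^{r-1}|\ge\big((k-1)^{1-r}-\gamma\big)|N|^{r-1}.$$
This gives $x^{r-1}\big((k-1)^{1-r}-\gamma\big)\le k^{1-r}+\gamma$. So in all cases $x\le(k-1)/k+\gamma'$, where $\gamma'\to0$ as $\gamma\to0$.

Thus $|M|\ge(1/k-\gamma')\ell$. For $v\in M$ we have $M\setminus\{v\}\subseteq X(v)$, and $M$ is independent by (7). Hence
$$g(v)\ge(1/k-\gamma'-1/\ell)^r-\gamma.$$
As $\gamma$ was arbitrary, (8) follows.

By (7) and (8), some set $A=X(v)$ has size $n/k+o(n)$ and spans $o(n^r)$ edges. Now $\sum_{a\in A}|H_a|\le(k^{-r}+o(1))n^r$, and tuples inside $A$ already contribute $(k^{-r}-o(1))n^r$. So only $o(n^r)$ non-edges meet both $A$ and its complement.

Consequently, there is a set $B\subseteq V\setminus A$, omitting only $o(n)$ vertices of $V\setminus A$, such that $\mu(H_u\cap A^{r-1})=o(1)$ uniformly for $u\in B$. The graph $G[B]$ is $F'$-free, since otherwise the last stage of $F$ could be embedded in $A$. Its non-edge density is at most
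$$\rho\Big(\frac{k}{k-1}\Big)^{r-1}+o(1)=(k-1)^{1-r}+o(1).$$
By induction, $G[B]$ differs from $T^r_{k-1}(|B|)$ in $o(n^r)$ edges. Adding $A$ as the last part proves the lemma. ∎

### 5.3. The exact result

Let $G$ be $F$-free with $\max_u\mu(H_u)\le\rho+o(1)$. We show that $G$ is $k$-colourable for large $n$.

Lemma 9 gives parts $V_1,\dots,V_k$ of size $n/k+o(n)$, and a set $U$ of $n-o(n)$ vertices, such that $H_u\approx V_i^{r-1}$ for all $u\in U\cap V_i$.

Let $v$ be any vertex. Choose an edge $\{v\}\cup f$ with $f\subseteq U$, and take $S$ from Lemma 8. The sets $H_s$ with $s\in S$ are almost disjoint. So the $k-1$ vertices of $S\setminus\{v\}$ lie in different parts, say $V_2,\dots,V_k$, and
$$\mu(H_v\cap V_i^{r-1})=o(1)\qquad(2\le i\le k). \tag{9}$$

Let $J$ be the common link of $S$. It has density $\pi(L_k)+o(1)$ and is $L_k$-free after deleting $o(n)$ vertices. By (D1), all but $o(n)$ vertices have non-edge density at most $k^{2-r}+o(1)$ in their links in $J$.

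For $i\ge2$, almost all tuples in $V_i^{r-1}$ are non-edges of $J$. They already contribute $k^{2-r}-o(1)$ to this density, on average over $V_i$. Hence only $o(n^{r-1})$ non-edges of $J$ meet $V_i$ without lying inside it.

Every tuple in $H_v$ is a non-edge of $J$. Together with (9), this gives $\mu(H_v\setminus V_1^{r-1})=o(1)$. Since $\mu(H_v)=\rho+o(1)$, we conclude that $H_v\approx V_1^{r-1}$.

So, after moving $o(n)$ vertices, every $v\in V_i$ satisfies $H_v\approx V_i^{r-1}$, for every $i$. By Lemma 8, every edge contains two vertices $u,v$ with $\mu(H_u\cap H_v)=o(1)$. These two vertices cannot lie in the same part. Thus $G$ is $k$-colourable, which proves the minimum-degree statement.

For large $n$, convexity shows that $T_k^r(n)$ is the unique largest $k$-colourable $r$-graph on $n$ vertices. By (D2), it is the unique largest $F$-free $r$-graph. ∎
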